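\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\eps{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{The power law exponent of rank-based attachment is universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In rank-based attachment, a new vertex links to the vertex of rank $r$ with probability proportional to $r^{-\alpha}$, where $0<\alpha<1$. Fortunato, Flammini and Menczer predicted a power law degree distribution with exponent $1+1/\alpha$, whatever measure is used to rank the vertices. This has been proved for a few specific schemes. We establish the exponent for every monotone centrality that is determined by a bounded neighbourhood of a vertex or by its descendants. Almost surely, the upper limit of the proportion of vertices of degree at least $k$ is $\Theta(k^{-1/\alpha})$, with constants that do not depend on the centrality, and every limit point of the degree distribution has critical moment $1/\alpha$. For ranking by PageRank, with any damping factor, the lower limit is also $k^{-1/\alpha}$ up to a power of $\log k$. No ranking scheme can produce a heavier tail. Finally, among schemes in which vertices do not lose relative rank, ranking by age and ranking by random labeling give the two extreme values of the leading constant.
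\end{abstract}

\maketitle

\section{Introduction}

Preferential attachment, in which a vertex attracts links in proportion to its degree, is the standard explanation for power laws in growing networks~\cite{BA,BRST}. The explanation is fragile. If the degree is replaced by any other positive power of the degree, then the power law disappears~\cite{KRL}. It also assumes that newcomers respond to the degree, while in practice they often see only an ordered list, compiled by a search engine from some other measure of importance.

Fortunato, Flammini and Menczer~\cite{FFM} proposed a model built on such a list. The vertices are ranked, and the vertex of rank $r$ is chosen with probability proportional to $r^{-\alpha}$. From heuristics and simulations they concluded that the degrees follow a power law with exponent $1+1/\alpha$ for an arbitrary measure of prestige. Their main application was the web, ranked by PageRank~\cite{BP}. Janssen and Pra\l{}at~\cite{JP} gave the first rigorous analysis of the model in~\cite{FFM} across several schemes. For $0<\alpha<1$ they obtained this exponent for ranking by age, by degree, by random labels and by certain random initial ranks, and they showed that ranking by inverse age behaves differently. Related results hold for protean graphs~\cite{LP,JP2}. Other ranking algorithms have been compared by simulation in~\cite{ZMLM}, and a general theory for a fixed number of competitors is developed in~\cite{AGS}.

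The appeal of the model rests on the claim that the choice of measure does not matter. The proofs in~\cite{JP}, however, treat one scheme at a time. In each case, either the ranking is independent of the edges, or the degree counts satisfy a triangular system of differential equations. Neither is true for PageRank. The score of a vertex then depends on the links received by all its descendants, these links depend on the ranks of the descendants, and a descendant may be ranked above the vertex itself. PageRank has been analyzed on graphs whose growth it does not influence~\cite{GHL,BO}, and in models where the link probability is proportional to its \emph{value}~\cite{PRU,CM,BBH}, so that the target can be sampled by a random walk. We know of no earlier rigorous result on the degrees when attachment follows the PageRank \emph{ranking}.

In this paper we show that the exponent is universal. Let $Z_{\ge k}(n)$ be the number of vertices that have acquired at least $k$ links by time $n$. We first prove that $Z_{\ge k}(n)=O(nk^{-1/\alpha})$ for every ranking scheme, even one chosen by an adversary (Theorem~\ref{thm:upper}). We then rank the vertices by an arbitrary function of their neighbourhood of fixed radius, or of the graph formed by their descendants. The only assumption is that adding vertices and edges never lowers the function. Theorem~\ref{thm:univ} shows that almost surely, for all $k$,
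\[
c\,k^{-1/\alpha}\le\limsup_{n\to\infty}\frac{Z_{\ge k}(n)}n\le C\,k^{-1/\alpha},
\]
where $c$ and $C$ are the same for all such functions. So whenever the degree distribution converges, its limit is a power law with exponent $1+1/\alpha$. Whether it converges or not, each of its limit points has finite moments of order below $1/\alpha$ and infinite moments of order above $1/\alpha$. For a class of centralities that includes the number of descendants, we prove convergence as well (Theorem~\ref{thm:conv}).

Next we consider PageRank. For every damping factor, attachment strength and initial degree, we prove that almost surely
\[
\liminf_{n\to\infty}\frac{Z_{\ge k}(n)}n\ge\frac{c\,k^{-1/\alpha}}{(\log k)^{B}}
\]
for a constant $B=B(\alpha)$ (Theorem~\ref{thm:pr}). Thus the predicted exponent holds along the whole sequence of graphs. The proof does not require us to determine the distribution of PageRank itself.

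Finally, we ask how much the leading constant can vary. Two different constants appear in~\cite{JP}, one for ranking by age and one for random labeling. We show that they are the largest and the smallest possible among all schemes in which vertices do not lose relative rank (Theorem~\ref{thm:steady}).

Our lower bounds are for fixed $k$ and $n\to\infty$. We do not know whether the degree distribution converges for every monotone centrality, or even for PageRank. If it converges for PageRank, then Theorem~\ref{thm:univ} removes the logarithm above. The limiting process in Section~\ref{sec:desc} combines two established ideas: the description of fringe subtrees by branching processes~\cite{Aldous,RTV}, and mean-field limits of particle systems~\cite{Sz}.

For real networks, these results support the interpretation offered in~\cite{FFM,JP}. The exponent of the degree distribution reflects how quickly attention decays down the list, and replacing one monotone centrality of the above kinds by another does not change it.

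\section{Definitions}

Fix an \emph{initial degree} $d\ge1$ and an \emph{attachment strength} $\alpha\in(0,1)$. Put $\kappa=d(1-\alpha)$ and $g(t)=\sum_{j\le t}j^{-\alpha}$. Then $t^{1-\alpha}\le g(t)\le t^{1-\alpha}/(1-\alpha)$, and the upper bound is asymptotically exact.

The graph $G_t$ has vertices $v_1,\dots,v_t$, and $G_1$ has no edges. Let $\F_t$ be the history up to time $t$, which may include external randomness. A \emph{ranking scheme} provides for each $t$ an $\F_t$-measurable bijection $r(\cdot,t)$ from the vertices to $\{1,\dots,t\}$. Rank $1$ is the top. Given $\F_t$, the vertex $v_{t+1}$ sends $d$ independent edges to $G_t$. Each ends at $v$ with the \emph{link probability}
\begin{equation}\label{eq:link}
\frac{r(v,t)^{-\alpha}}{g(t)}\ \ge\ (1-\alpha)\,r(v,t)^{-\alpha}t^{\alpha-1}\ \ge\ \frac{1-\alpha}t .
\end{equation}
Edges are directed from the younger vertex to the older one, and multiple edges are allowed. We write $D(v,t)$ for the in-degree of $v$, so the degree of $v\ne v_1$ is $d+D(v,t)$. Let $Z_{\ge k}(n)$ be the number of vertices with $D(v,n)\ge k$.

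A \emph{monotone centrality} is a real function $\varphi$ on isomorphism classes of finite rooted acyclic directed multigraphs, such that $\varphi(H)\le\varphi(H')$ whenever $H$ is a subgraph of $H'$ with the same root. The \emph{score} $S(v,t)$ is the value of $\varphi$ on a subgraph of $G_t$ rooted at $v$, called the \emph{view} of $v$. Vertices are ranked by decreasing score. As in~\cite{JP}, the older vertex wins a tie. We study the following schemes.

\begin{itemize}
\item {\bf Ranking by a local centrality}: The view is the subgraph induced by the vertices within undirected distance $\ell$ of $v$, for a fixed $\ell$. Examples are the degree, the sum of the degrees of the neighbours, the $h$-index, and any nonnegative combination of counts of walks of bounded length.

\item {\bf Ranking by descendants}: The view is the subgraph $T(v,t)$ induced by $v$ and all vertices that have a directed path to $v$. Examples are the number of descendants, directed harmonic centrality, and Katz centrality with any attenuation factor.

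\item {\bf Ranking by PageRank}: Fix $\gamma\in(0,1)$ and put $a=\gamma/d$. The score is defined by
\begin{equation}\label{eq:pr}
S(v,t)=1+a\sum_{u\to v}S(u,t),
\end{equation}
where the sum is over the edges into $v$. It is proportional to the stationary distribution of a walk that follows a random out-edge with probability $\gamma$, and otherwise restarts at a uniform vertex (always restarting from $v_1$). This is a special case of ranking by descendants.
\end{itemize}

In these schemes, the \emph{key} of $v_i$ at time $t$ is the pair $(S(v_i,t),-i)$, and keys are ordered lexicographically. Let $\theta(m,t)$ be the key of the vertex of rank $m$, and let $U(\theta,t)$ be the number of vertices of $G_t$ with key at least $\theta$. Keys never decrease, so both quantities are nondecreasing in $t$.

An event holds \emph{with extreme probability} (\emph{wep}) if it fails with probability at most $\exp(-\Omega(\log^2n))$. By the Borel--Cantelli lemma, it then holds almost surely for all large $n$. The letters $c$ and $C$ denote positive constants that may change from line to line. Unless a subscript is shown, they depend only on $\alpha$ and $d$, and in Section~\ref{sec:pr} also on $\gamma$.

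For a sum $X$ of independent indicators with mean $\mu$ we use the Chernoff bounds $\Prob(X\ge\mu+y)\le e^{-y^2/(2\mu+y)}$ and $\Prob(X\le\mu/2)\le e^{-\mu/8}$; see~\cite{JLR}. By stochastic domination, they also apply when the successive conditional probabilities have deterministic upper (respectively, lower) bounds with sum $\mu$.

\section{Arbitrary ranking schemes}

We begin with two facts that hold for all schemes. The first says that no set of vertices can collect many more links than it would by occupying the top ranks permanently. Write $D(A)=\sum_{v\in A}D(v,n)$.

\begin{theorem}\label{thm:upper}
For every ranking scheme, \emph{wep} every set $A$ of $m\ge1$ vertices of $G_n$ satisfies
\begin{equation}\label{eq:sets}
D(A)\le\Big(\frac d\alpha+o(1)\Big)m\Big(\frac nm\Big)^{\alpha}+Cm\Big(\frac nm\Big)^{2\alpha/3}\le Cm^{1-\alpha}n^\alpha .
\end{equation}
In particular, \emph{wep} $Z_{\ge k}(n)\le Cnk^{-1/\alpha}$ for all $k>0$.
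\end{theorem}

\begin{proof}
Fix the indices of the vertices in $A$, and put $z=n/m$. Whatever the past, an edge of $v_{t+1}$ ends in $A$ with probability at most $g(m)/g(t)$. The sum of these bounds over all edges is at most
\[
\mu=\frac{dm^{1-\alpha}}{1-\alpha}\sum_{t<n}\frac1{g(t)}=\Big(\frac d\alpha+o(1)\Big)mz^\alpha .
\]
There are at most $(ez)^m\le\exp\big((3/\alpha)mz^{\alpha/3}\big)$ choices of $A$. Apply the Chernoff bound with $y=Cmz^{2\alpha/3}$ and $C$ large. The probability that some set of size $m$ has $D(A)\ge\mu+y$ is then at most $\exp(-mz^{\alpha/3})\le\exp(-n^{\alpha/3})$. Summing over $m$ proves~\eqref{eq:sets}. For the set of vertices of in-degree at least $k$ we get $km\le Cm^{1-\alpha}n^\alpha$, which is the last assertion.
\end{proof}

The top $m$ ranks always receive many links. They fail to produce vertices of high degree only if too many different vertices share them. Define the \emph{turnover} $W(m,n)$ as the number of vertices that have rank at most $m$ at some time $t$ with $\lceil n/2\rceil\le t\le n$.

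\begin{lemma}\label{lem:turn}
For every ranking scheme, \emph{wep} the following hold for all $1\le m\le\lceil n/2\rceil$.
\begin{enumerate}
\item For at least $cm^{1-\alpha}n^\alpha$ times $t\in[n/2,n)$, the first edge of $v_{t+1}$ ends at a vertex with rank in $(m/2,m]$.
\item At least $cm$ vertices of $G_n$ have in-degree at least $cm^{1-\alpha}n^\alpha/W(m,n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:link}, each step qualifies in (i) with conditional probability at least $\frac12(1-\alpha)(m/n)^{1-\alpha}$. So (i) follows from the Chernoff bound.

Let $Y=cm^{1-\alpha}n^\alpha$ be the bound in (i). The edges counted there end in a set of $W=W(m,n)$ vertices. The members of this set with in-degree below $Y/(2W)$ receive at most $Y/2$ edges. The remaining members form a set $A$ with $D(A)\ge Y/2$, and~\eqref{eq:sets} gives $|A|\ge cm$.
\end{proof}

\section{Ranking by centrality}

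For a monotone centrality, a vertex that has once reached a given key never falls below it. A vertex that has rank at most $m$ at a time $t\ge\lceil n/2\rceil$ therefore has key at least $\theta(m,\lceil n/2\rceil)$ from then on. Hence
\begin{equation}\label{eq:WU}
W(m,n)\le U\big(\theta(m,\lceil n/2\rceil),\,n\big).
\end{equation}
Large turnover thus forces the score needed for a place at the top to rise. We will see that it cannot rise forever, and this gives the universality of the exponent.

\begin{theorem}\label{thm:univ}
Consider ranking by a local centrality or by descendants, with any monotone centrality $\varphi$. Almost surely the following hold.
\begin{enumerate}
\item For all $k\ge1$,
\[
ck^{-1/\alpha}\le\limsup_{n\to\infty}\frac{Z_{\ge k}(n)}n\le Ck^{-1/\alpha},
\]
where $c$ and $C$ depend only on $\alpha$ and $d$.
\item Every limit point of the empirical degree distributions of the graphs $G_n$ has a finite $p$-th moment if $0<p<1/\alpha$, and an infinite $p$-th moment if $p>1/\alpha$.
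\end{enumerate}
\end{theorem}

We need two lemmas. A \emph{view tree} is a finite rooted tree, with directed edges and out-degrees at most $d$, that equals the view of its own root. For ranking by descendants, these are the rooted trees with all edges directed towards the root.

\begin{lemma}\label{lem:pos}
For every view tree $H$ there is $\beta_H>0$ such that, almost surely for all large $t$, at least $\beta_Ht$ vertices of $G_t$ have score at least $\varphi(H)$.
\end{lemma}

\begin{proof}
By monotonicity, it suffices to find linearly many disjoint copies of $H$ in $G_t$. List the vertices of $H$ as $u_1,\dots,u_h$, so that every edge points to an earlier vertex. Let $H_j$ be the forest induced by $u_1,\dots,u_j$. Divide the vertices of $G_t$ into $h$ consecutive blocks of nearly equal size. We claim that for some $\beta_j>0$, with probability $1-e^{-\Omega(t)}$, the first $j$ blocks contain at least $\beta_jt$ copies of each component of $H_j$, all pairwise disjoint.

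This is clear for $j=1$. The out-neighbours of $u_{j+1}$ lie in different components of $H_j$. Expose block $j+1$ one vertex at a time. Suppose that at least half of the copies of each of these components are still unused. By~\eqref{eq:link}, with conditional probability at least $((1-\alpha)\beta_j/2)^d$, the next vertex links to the correct vertex in an unused copy of each of them. This creates a copy of the component of $u_{j+1}$, and we mark its parts as used. The Chernoff bound completes the induction.
\end{proof}

\begin{lemma}\label{lem:tight}
Almost surely, for every $\eps>0$ there is a finite set of view trees that contains the views of all but $\eps n$ vertices of $G_n$, for all large $n$.
\end{lemma}

\begin{proof}
For ranking by descendants this is proved in Section~\ref{sec:desc}, after Lemma~\ref{lem:expl}. Consider a local centrality. By~\eqref{eq:sets}, at most $Cm^{1-\alpha}n^\alpha$ vertices lie within distance $1$ of any set of $m$ vertices. At most $2dn/k$ vertices have degree above $k$. Iterating $\ell$ times, we can choose $k$ so that all but $\eps n/2$ views contain only vertices of degree at most $k$. There are finitely many possibilities for such a view.

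It remains to show that only $o(n)$ of these views contain a cycle of the underlying multigraph. Such a view contains a cycle of length at most $2\ell+1$. The youngest vertex $v_{t+1}$ of the cycle has two edges whose ends are joined in $G_t$ by a path, possibly trivial, of length at most $2\ell$ with all degrees at most $k$. Given one end, the other must lie in a set of bounded size. So $v_{t+1}$ has this property with conditional probability $O(1/g(t))$, and almost surely only $o(n)$ vertices have it. Each of them lies in boundedly many of the views under consideration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
The upper bound in (i) and the finiteness in (ii) follow from Theorem~\ref{thm:upper}. The rest of the argument is deterministic, given the conclusions of Lemmas~\ref{lem:turn}, \ref{lem:pos} and~\ref{lem:tight}.

(i) Let $q\le1$ be a power of $1/2$. For large $j$ put $m_j=q2^j$ and $\theta_j=\theta(m_j,2^j)=(x_j,-i_j)$. We claim that
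\begin{equation}\label{eq:io}
U(\theta_j,2^{j+1})\le4m_j\qquad\mbox{for infinitely many }j.
\end{equation}
Suppose not. Then for all large $j$ we have $\theta_{j+1}>\theta_j$, and at time $2^{j+1}$ more than $q2^{j+1}$ vertices have keys in $[\theta_j,\theta_{j+1})$. By Lemma~\ref{lem:tight}, there is a finite set of scores that meets $[x_j,x_{j+1}]$ for all large $j$. One score then belongs to infinitely many of these intervals. As $x_j$ is nondecreasing, it is eventually constant. From then on the positive integers $i_j$ decrease strictly, which is impossible.

For $j$ as in~\eqref{eq:io}, take $n=2^{j+1}$ and $m=m_j$. By~\eqref{eq:WU}, $W(m,n)\le4m$. By Lemma~\ref{lem:turn}, at least $cqn$ vertices have in-degree at least $cq^{-\alpha}$. Choosing the largest $q$ with $cq^{-\alpha}\ge k$ proves (i).

(ii) Fix $p>1/\alpha$, and define $K>2$ by $K^{\alpha p-1}=2^{\alpha p}$. Fix $q\in(0,1/2)$. For a large $n$ we follow a single key backwards in time. Put
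\[
\theta=\theta(\lceil qn\rceil,n),\qquad n_j=\lceil n/2^j\rceil,\qquad m_j=U(\theta,n_j).
\]
Apply Lemma~\ref{lem:tight} with $\eps=q/2$. Among the top $\lceil qn\rceil$ vertices there is a vertex $v_i$ with $i\ge qn/2$ whose view $H$ is in the resulting finite set. Every vertex that has score at least $\varphi(H)$ at time $\lfloor qn_j/2\rfloor$ has index at most $i$, and hence key at least $\theta$. So Lemma~\ref{lem:pos} gives a $\beta>0$, independent of $j$ and $n$, such that $m_j\ge\beta n2^{-j}$ for each fixed $j$ and all large $n$.

Choose $J$ with $2qK^{-J}<\beta2^{-J}$. For large $n$ there must then be a first $j<J$ with $m_{j+1}\ge m_j/K$. Put $m=m_{j+1}$, so that
\[
\beta n2^{-J}\le m\le m_j\le2qnK^{-j}.
\]
Since $\theta(m,n_{j+1})\ge\theta$, we get $W(m,n_j)\le m_j\le Km$ from~\eqref{eq:WU}. By Lemma~\ref{lem:turn}, at least $cm$ vertices have in-degree at least $c(n_j/m)^\alpha/K$ at time $n_j$, and so also at time $n$. This bound on the in-degree is at most some $k_0$ that does not depend on $n$. Hence, for all large $n$,
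\begin{align*}
\frac1n\sum_v\min(D(v,n),k_0)^p&\ge c_p\Big(\frac mn\Big)^{1-\alpha p}2^{-j\alpha p}\\
&\ge c_p\,q^{1-\alpha p}\Big(\frac{K^{\alpha p-1}}{2^{\alpha p}}\Big)^j=c_p\,q^{1-\alpha p}.
\end{align*}
The summand is bounded, so every limit point has $p$-th moment at least $c_pq^{1-\alpha p}$. Now let $q\to0$.
\end{proof}

\begin{remark}
Some restriction on the score is necessary. In ranking by inverse age the score is the birth time, which never decreases but is not a function of the view. If instead the lowest degree is ranked first, then the score is local but not monotone, and a vertex of degree above $4d$ has rank at least $t/2$. In both schemes, $D(v_i,n)$ is dominated by a constant plus a sum of independent indicators with mean $O(1+\log(n/i))$. Averaging the exponential moments over $i$ gives $\E Z_{\ge k}(n)\le Cne^{-ck}$.
\end{remark}

\section{Ranking by descendants}\label{sec:desc}

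In this section we show that, along subsequences, the descendants of a typical vertex form a branching process. This completes the proof of Lemma~\ref{lem:tight} and prepares for the study of PageRank. All trees are rooted and directed towards the root, and $T_u$ denotes the subtree of $T$ formed by $u$ and its descendants.

\subsection{The limiting process}

A \emph{dated tree} is a tree with a date $b_u$ attached to each vertex $u$. For $h\ge1$ and rational $\delta\in(0,1)$, let $\Omega_{h,\delta}$ be the compact space of dated trees with at most $h$ vertices and dates in $[\delta,1]$. Given $n$, let $H_i(j)$ be the graph $T(v_i,j)$ in which each vertex $v_l$ has date $l/n$. Let $F$ be a continuous function on $[\delta,1]\times\Omega_{h,\delta}$, extended by zero to all other graphs, and put
\[
\Delta_{ij}=F\big(\tfrac{j+1}n,H_i(j+1)\big)-F\big(\tfrac jn,H_i(j)\big).
\]
Almost surely, for all $h$, $\delta$ and $F$ simultaneously,
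\begin{equation}\label{eq:mart}
\max_{J\le n}\Big|\sum_{\delta n\le i\le j<J}\big(\Delta_{ij}-\E(\Delta_{ij}\mid\F_j)\big)\Big|=o(n),
\end{equation}
where $F$ is held fixed in the conditional expectation. Indeed, $v_{j+1}$ can join a graph $H_i(j)$ with at most $h$ vertices only if it has a directed path of length at most $h$ to $v_i$. This happens for at most $hd^h$ indices $i$. The sum in~\eqref{eq:mart} is therefore a martingale in $J$, linear in $F$, with increments at most $4hd^h\|F\|_\infty$. The Azuma--Hoeffding inequality gives~\eqref{eq:mart} for a countable dense set of functions, and the bound on the increments extends it to all $F$.

Fix a realization of the entire process for which~\eqref{eq:mart} and Lemma~\ref{lem:pos} hold, and for which Theorem~\ref{thm:upper} and Lemma~\ref{lem:turn} hold for all large $n$. For $b,t\in(0,1]$ and for $x$ among the countably many values of $\varphi$ on trees, let
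\[
R_n(x,b,t)=\frac1nU\big((x,-\lfloor bn\rfloor),\lfloor tn\rfloor\big).
\]
If $v_i$ has score $x$ at time $j$, then its rank is $nR_n(x,i/n,j/n)$. The function $R_n$ is nondecreasing in $t$, and it changes by at most $|b-b'|+1/n$ when $b$ is replaced by $b'$. By Helly's selection theorem, every sequence $n\to\infty$ has a subsequence along which $R_n(x,b,t)\to R(x,b,t)$ for all $x$ and $t$, uniformly in $b$. We fix such a subsequence. Lemma~\ref{lem:pos}, applied at time $\lfloor\min(b,t)n\rfloor$, gives
\begin{equation}\label{eq:R}
c_{\varphi,x}\min(b,t)\le R(x,b,t)\le t.
\end{equation}

Using the fixed function $R$, we define a new random process $\T(t)$, called the \emph{tree born at time $b$}. It starts at time $b$ as a single vertex with date $b$. At time $t\le1$, each vertex $u$ acquires a child, with date $t$, at rate
\begin{equation}\label{eq:rate}
\lambda_u(t)=\kappa\,t^{\alpha-1}R\big(S_u(t),b_u,t\big)^{-\alpha}\ \ge\ \frac\kappa t,\qquad\mbox{where } S_u(t)=\varphi(\T_u(t)).
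\end{equation}
By~\eqref{eq:R}, the rates are bounded while the tree has bounded size. So the process is defined up to a possible explosion time.

Concretely, each vertex $u$ carries a Poisson process of unit intensity on $(0,1]\times(0,\infty)$. A point $(t,y)$ with $t>b_u$ produces a child if $y$ is at most the current rate of $u$. Each point has an independent mark, consisting of the Poisson processes of that child and of all its potential descendants. The rate of $u$ depends only on $b_u$ and $\T_u$. Consequently, \emph{the entire future subtree of a child is determined by its date $t$ and its mark, and is a copy of the tree born at time $t$.}

Write $\Prob_b$ and $\E_b$ for the tree born at time $b$, and let $\nu=\int_0^1\Prob_b\,db$. Let $S(t)$, $\lambda(t)$ and $\rho(t)=R(S(t),b,t)$ be the score, the rate and the scaled rank of the root. Before birth and after explosion, put $S=\lambda=0$ and $\rho=\infty$.

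\begin{lemma}\label{lem:limit}
For every tree $T$, every $t\in(0,1]$ and every continuous $f$ on $[0,1]$, along the chosen subsequence,
\[
\frac1n\sum_{i\le tn}f(i/n)\,\one\{T(v_i,\lfloor tn\rfloor)\cong T\}\longrightarrow\int_0^tf(b)\,\Prob_b(\T(t)\cong T)\,db.
\]
\end{lemma}

\begin{proof}
Let $h=|T|$ and take a rational $\delta<t$. For $H\in\Omega_{h,\delta}$ with root date $b$, and for $\delta\le s\le t$, let $F(s,H)$ be $f(b)$ times the probability that the process started from $H$ at time $s$ has shape $T$ at time $t$. For $s>t$ put $F(s,H)=F(t,H)$. On $\Omega_{h,\delta}$ the rates are bounded and Lipschitz in the dates, so $F$ is continuous. It satisfies the backward equation
\[
F(s',H)-F(s,H)=-\int_s^{s'}\sum_{u\in H}\lambda_u(y)\big(F(y,H^{u,y})-F(y,H)\big)\,dy
\]
for $s\le s'\le t$. Here the rates are those of the state $H$, and $H^{u,y}$ is $H$ with an extra child of $u$, dated $y$.

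Suppose that $H_i(j)=H\in\Omega_{h,\delta}$ and $j<\lfloor tn\rfloor$. By~\eqref{eq:R}, all vertices of $H$ have link probability $O(1/n)$. So $v_{j+1}$ sends two or more edges into $H$ with probability $O(n^{-2})$. It sends exactly one, ending at $u$, with probability
\[
\frac{1+o(1)}n\,\kappa y^{\alpha-1}R_n(\varphi(H_u),b_u,y)^{-\alpha}\qquad\mbox{for every }y\in\big[\tfrac jn,\tfrac{j+1}n\big).
\]
Let $\eps_n(y)$ be the supremum of $|R_n-R|(x,b,y)$ over $b$ and over the scores $x$ of trees with at most $h$ vertices. The backward equation and the uniform continuity of $F$ give, uniformly in $i$ and $j$,
\[
\E(\Delta_{ij}\mid\F_j)=O\Big(\int_{j/n}^{(j+1)/n}\eps_n(y)\,dy\Big)+o(1/n).
\]
If $H_i(j)$ is too large or is not a tree, then so is $H_i(j+1)$, and $\Delta_{ij}=0$. Since $\eps_n\to0$ boundedly, \eqref{eq:mart} shows that the sum of $\Delta_{ij}$ over $\delta n\le i\le j<\lfloor tn\rfloor$ is $o(n)$. For each $i$ the sum telescopes. The final terms give the left side of the lemma, and the initial terms give a Riemann sum for the right side, both restricted to dates at least $\delta$. Let $\delta\to0$.
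\end{proof}

At most $mn$ vertices have rank below $mn$, and for each shape of tree, $R_n$ converges uniformly to a continuous function of $b$. So Lemma~\ref{lem:limit} implies that $\nu(\rho(t)<m)\le m$ for all $m>0$. It follows that for every event $A$,
\begin{equation}\label{eq:rearr}
\int_A\lambda(t)\,d\nu\le\kappa t^{\alpha-1}\int_0^{\nu(A)}m^{-\alpha}\,dm=d\Big(\frac{\nu(A)}t\Big)^{1-\alpha}.
\end{equation}
Taking $A=\{b\le t\}$ gives $\int\lambda(t)\,d\nu\le d$.

\begin{lemma}\label{lem:expl}
Under $\nu$, the tree $\T(1)$ is almost surely finite. If $P_\ell$ is its number of vertices at depth $\ell$, then $\int P_\ell\,d\nu\le d^\ell$.
\end{lemma}

\begin{proof}
For now, let $P_\ell$ count only the vertices born before explosion. Put $\mu(b,s)=\E_b\lambda(s)$. The subtree of each child is a fresh copy of the process, so $\E_bP_\ell\le\int_b^1\mu(b,s)\,\E_sP_{\ell-1}\,ds$. Hence
\[
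\int_\delta^1\E_bP_\ell\,db\le\int_{\delta<b_0<\dots<b_\ell<1}\ \prod_{i=1}^\ell\mu(b_{i-1},b_i)\,db_0\cdots db_\ell .
\]
Integrate in the order $b_0,b_1,\dots$. By~\eqref{eq:rearr}, each factor contributes at most $d$. With $\delta=0$ this gives the bound $d^\ell$.

Now let $0<\eta<\delta$. A factor restricted to $b_i-b_{i-1}\le\eta$ contributes at most $d(\eta/\delta)^{1-\alpha}$, again by~\eqref{eq:rearr}. At most $1/\eta$ of the gaps exceed $\eta$. So the integral is at most $(2d)^\ell(\eta/\delta)^{(1-\alpha)(\ell-1/\eta)}$, which is summable in $\ell$ when $\eta$ is small. Thus $\sum_\ell P_\ell$ is almost surely finite, and there is no explosion.
\end{proof}

By Lemma~\ref{lem:expl}, the limits in Lemma~\ref{lem:limit} for $f=1$ sum to $t$ over all trees $T$. No mass is lost, so Lemma~\ref{lem:limit} extends to arbitrary sets of shapes.

This also proves Lemma~\ref{lem:tight} for ranking by descendants. If that lemma failed for some $\eps$, there would be $n_j\to\infty$ such that more than $\eps n_j$ views in $G_{n_j}$ are not trees with at most $j$ vertices. Passing to a subsequence on which $R_n$ converges gives a contradiction.

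\subsection{Convergence of the degree distribution}

For some centralities the function $R$ is unique. Call $\varphi$ \emph{hereditary} if $\varphi(T_u)\le\varphi(T)$ for all trees $T$ and all $u\in T$, and for each $x$ only finitely many trees satisfy $\varphi(T)\le x$. The number of descendants is an example, and so is the number of directed paths that end at the root.

\begin{theorem}\label{thm:conv}
For ranking by descendants with a hereditary monotone centrality, there are constants $z_k$ such that $Z_{\ge k}(n)/n\to z_k$ almost surely, and $ck^{-1/\alpha}\le z_k\le Ck^{-1/\alpha}$ for all $k\ge1$.
\end{theorem}

\begin{proof}
Write $b_0$ for the date of the root. Counting the vertices whose key is below a given one, we obtain from Lemma~\ref{lem:limit} that
\begin{equation}\label{eq:fix}
R(x,b,t)=t-\nu\big(b_0\le t,\ S(t)<x\big)-\nu\big(b<b_0\le t,\ S(t)=x\big).
\end{equation}
Let $R$ and $R'$ be two limits, from any realizations and subsequences. The scores of trees form an increasing sequence, so we may assume inductively that $R$ and $R'$ agree for scores below $x$. No vertex of a tree has a larger score than the root. Hence the second term on the right of~\eqref{eq:fix} is the same for $R$ and $R'$.

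Fix $\delta>0$, and let $e(t)=\sup_{b\ge\delta}|R-R'|(x,b,t)$ for $t\ge\delta$. Run the two trees born at $b_0\ge\delta$ with the same Poisson processes. While they agree and the root has score at most $x$, their size is bounded, and by~\eqref{eq:R} their rates at time $s$ differ by $O(e(s))$. The last term of~\eqref{eq:fix} now gives $e(t)=O\big(\int_\delta^te(s)\,ds\big)$. By Gronwall's inequality $e=0$, and so $R=R'$.

Therefore $R_n$ converges along the whole sequence to a deterministic limit. By Lemma~\ref{lem:limit}, so does $Z_{\ge k}(n)/n$. The bounds follow from Theorem~\ref{thm:univ}.
\end{proof}

\section{Ranking by PageRank}\label{sec:pr}

PageRank is not hereditary, since a vertex passes only a fraction of its score to each out-neighbour. We therefore prove estimates that hold for every subsequential limit.

\begin{theorem}\label{thm:pr}
Let $d\ge1$ and $\alpha,\gamma\in(0,1)$, and put $B=3/\alpha+1/\alpha^2$. For ranking by PageRank, almost surely, for all $k\ge2$,
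\[
\frac{c\,k^{-1/\alpha}}{(\log k)^{B}}\le\liminf_{n\to\infty}\frac{Z_{\ge k}(n)}n\le\limsup_{n\to\infty}\frac{Z_{\ge k}(n)}n\le Ck^{-1/\alpha}.
\]
\end{theorem}

The obstacle is a possible crowd of vertices with nearly equal scores, which could take turns in the top ranks. We exclude it by showing that halving a score multiplies the number of vertices above it by at most a logarithmic factor. The idea is to compare two ways of reaching a high score. One is to receive links while holding a top rank. The other is to have a high score already, and to gain from the links that one's descendants receive at the minimal rate $\kappa/t$. Up to a logarithm, the second way produces at least as many high scores as the first.

We use the limiting process of Section~\ref{sec:desc}. All constants are independent of the realization and the subsequence. Writing $|u|$ for the depth of $u$, we have $S(t)=\sum_{u\in\T(t)}a^{|u|}$. Put
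\[
N(x,t)=\nu(S(t)\ge x),\qquad N(x)=N(x,1).
\]
By Lemma~\ref{lem:expl}, $\int S(1)\,d\nu\le1/(1-\gamma)$, so $N(x)\le C/x$.

\begin{lemma}\label{lem:apriori}
For all $x\ge1$ and $t\in(0,1]$, we have $N(x,t)\ge ctx^{-1/\alpha}$. Moreover, every vertex $u$ satisfies $\lambda_u(t)\le CS_u(t)/t$.
\end{lemma}

\begin{proof}
Suppose that exactly $m_0$ vertices of $G_n$ have score at least $x$, and put $m=2m_0+2$. Assume first that $m\le n/2$. For $n/2\le j\le n$, let $\Psi(j)$ be the sum of the $m$ largest values of $\min(S(v,j),x+1)$. Then $\Psi$ is nondecreasing and $\Psi(n)\le m(x+1)$. Up to time $n$, every vertex with rank in $(m/2,m]$ has score below $x$. A link to such a vertex raises $\Psi$ by at least $a$. By Lemma~\ref{lem:turn}(i),
\[
cm^{1-\alpha}n^\alpha\le m(x+1).
\]
So $m\ge cnx^{-1/\alpha}$, and this bound also holds if $m>n/2$. Applying it at time $\lfloor tn\rfloor$ and passing to the limit gives the first assertion. The second follows from~\eqref{eq:rate}, because $R(x,b,t)\ge N(2x,t)$.
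\end{proof}

In the next three lemmas, fix $x\ge4$. We measure the value of a link received at time $s$ by the expected final score of its sender, truncated at $x$. Let
\[
h(s)=\E_s\min(S(1),x),\qquad I=\int_0^1s^{\alpha-1}h(s)\,ds.
\]
Note that $1\le h(s)\le x$ for almost every $s$.

\begin{lemma}\label{lem:I}
$I\le Cx\,N(x)^\alpha\log x$.
\end{lemma}

\begin{proof}
Let $j\ge1$, $s=2^{-j}$ and $h_j=\int_s^{2s}h(t)\,dt/t$. Condition on the process up to time $s$. For each $u\in\T(s)$, consider the points $(t,y)$ of its Poisson process with $s<t\le2s$ and $y\le\kappa/t$. By~\eqref{eq:rate}, each of them produces a child $w$, whatever else happens. The subtrees of these children are disjoint. So $S(1)$ is at least
\[
\Xi=\sum_wa^{|w|}\min(S_w(1),x).
\]
Conditionally, $\Xi$ is a compound Poisson variable with mean $\mu=a\kappa S(s)h_j$. Its jumps are at most $x$, so its variance is at most $x\mu$. If $\mu\ge8x$, then Chebyshev's inequality gives $\Xi\ge x$ with probability at least $1/2$. Since $h_j\le x$, Lemma~\ref{lem:apriori} yields
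\[
N(x)\ge\tfrac12N(Cx/h_j,\,s)\ge c\,2^{-j}(h_j/x)^{1/\alpha}.
\]
Thus $2^{-j\alpha}h_j\le CxN(x)^\alpha$ for every $j$.

Now $I\le C\sum_j2^{-j\alpha}h_j$. For $j\le\alpha^{-1}\log_2x$, use the bound just proved. The remaining terms sum to at most $C$, because $h_j\le x$. Finally, $xN(x)^\alpha\ge c$ by Lemma~\ref{lem:apriori}.
\end{proof}

Since $a<1$, we can fix $p>1/\alpha$ with $8da^p\le1/2$. Put
\[
M=\int\min(S(1),x)^p\,d\nu .
\]
The next proof uses a Rosenthal-type inequality (compare~\cite{Bu}). We derive the version that we need, because the coefficient of the jump term must not grow with $p$.

\begin{lemma}\label{lem:double}
$M\le Cx^pN(x)(\log x)^{1/\alpha}$. In particular,
\begin{equation}\label{eq:double}
N(x/2)\le CN(x)(\log x)^{1/\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
For each child $u$ of the root, put $Y_u=\min(aS_u(1),x)$. Define
\[
X(t)=\min\Big(\sum_{u:\,b_u\le t}Y_u,\ x\Big),\qquad\Lambda(t)=\int_0^t\lambda(s)h(s)\,ds,
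\]
and write $\Lambda=\Lambda(1)$ and $\bar\Lambda=\min(\Lambda,x)$. By~\eqref{eq:pr}, $\min(S(1),x)\le1+X(1)$.

First we bound $\Lambda$. For $A=\{\Lambda\ge z\}$, inequality~\eqref{eq:rearr} gives $z\nu(A)\le d\nu(A)^{1-\alpha}I$. Thus $\nu(\Lambda\ge z)\le(dI/z)^{1/\alpha}$. As $p>1/\alpha$, Lemma~\ref{lem:I} implies that
\begin{equation}\label{eq:Lambda}
\int\bar\Lambda^p\,d\nu\le CI^{1/\alpha}x^{p-1/\alpha}\le Cx^pN(x)(\log x)^{1/\alpha}.
\end{equation}

Next we compare $X$ with $\Lambda$. Reveal the date of the root, and then reveal the points of its Poisson process in order of time, each with its entire mark. In this filtration the rate of the root is predictable, and $Y_u$ is known at time $b_u$. The compensator of $\sum_{b_u\le t}Y_u$ has density $\lambda(t)\,\E_t\min(aS(1),x)\le\lambda(t)h(t)$. Let $\sigma$ be the first time at which $\Lambda(t)=x$, or $\sigma=1$ if there is no such time. For $z,y\ge0$,
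\[
(z+y)^p-z^p\le2y^p+Cz^{p-1}y.
\]
This is clear if $z\le(2^{1/p}-1)y$, and otherwise it follows from the mean value theorem. Sum it over the jumps of $X$ up to time $\sigma$, and take expectations. Since $X$ is nondecreasing and $\Lambda(\sigma)=\bar\Lambda$, we get
\[
\int X(\sigma)^p\,d\nu\le2\int\sum_uY_u^p\,d\nu+C\int X(\sigma)^{p-1}\bar\Lambda\,d\nu.
\]
By Young's inequality, the last term is at most $\frac12\int X(\sigma)^p\,d\nu+C\int\bar\Lambda^p\,d\nu$. Also $X(1)^p\le X(\sigma)^p+\bar\Lambda^p$, and $(1+z)^p\le2z^p+C$. Hence
\begin{equation}\label{eq:ros}
M\le8\int\sum_uY_u^p\,d\nu+C\int\bar\Lambda^p\,d\nu+C.
\end{equation}
Because $\int\lambda(s)\,d\nu\le d$,
\[
\int\sum_uY_u^p\,d\nu\le d\int_0^1\E_s\min(aS(1),x)^p\,ds\le da^pM+dx^pN(x).
\]
Substitute this and~\eqref{eq:Lambda} into~\eqref{eq:ros}. The term $8da^pM\le M/2$ is absorbed on the left, and the final constant is absorbed because $x^pN(x)\ge c$ by Lemma~\ref{lem:apriori}. This proves the bound on $M$. Inequality~\eqref{eq:double} follows from $(x/2)^pN(x/2)\le M$.
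\end{proof}

We also need to know that high scores are not all acquired at the last moment.

\begin{lemma}\label{lem:slow}
There is a constant $c_0\in(0,1/2)$ such that, with $\delta=\delta(x)=c_0(\log x)^{-1-1/\alpha}$, we have $N(x/2,1-\delta)\ge N(x)/2$.
\end{lemma}

\begin{proof}
Choose an integer $L$ with $1\le L\le C\log x$ and $x^{p-1}\sum_{\ell\ge L}(\ell+1)\gamma^\ell\le1$. A new child of $u$ raises $S$ by $a^{|u|+1}\le1$. By Lemma~\ref{lem:apriori}, for $t\ge1/2$ the drift of $S$ is
\begin{align*}
\sum_ua^{|u|+1}\lambda_u(t)&\le C\sum_ua^{|u|}S_u(t)=C\sum_{w\in\T(t)}(|w|+1)a^{|w|}\\
&\le CLS(t)+C\sum_{\ell\ge L}(\ell+1)a^\ell P_\ell .
\end{align*}
Let $\psi(z)=\min(z,x)^p$. For $0\le y\le1\le z$ we have $\psi(z+y)-\psi(z)\le Cz^{p-1}y\,\one\{z<x\}$. So after the birth of the root, the drift of $\psi(S(t))$ is at most
\[
CL\,\psi(S(1))+Cx^{p-1}\sum_{\ell\ge L}(\ell+1)a^\ell P_\ell .
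\]
By Lemma~\ref{lem:expl} and the choice of $L$, this has integral at most $CLM+C$ with respect to $\nu$. The birth of the root raises $\psi(S)$ by $1$, and falls in $(1-\delta,1]$ with probability $\delta$. Since $M\ge1$,
\[
\int\big(\psi(S(1))-\psi(S(1-\delta))\big)\,d\nu\le C\delta LM\le Cc_0x^pN(x),
\]
where we used Lemma~\ref{lem:double}. On the event $\{S(1)\ge x,\ S(1-\delta)<x/2\}$ the integrand is at least $x^p/2$. For small $c_0$, this event therefore has probability at most $N(x)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pr}]
The upper bound is Theorem~\ref{thm:upper}. For the lower bound, let $D$ be the number of children of the root of $\T(1)$. Every sequence has a subsequence as in Section~\ref{sec:desc}, along which $Z_{\ge k}(n)/n\to\nu(D\ge k)$. So it suffices to bound $\nu(D\ge k)$ from below, and we may assume that $k$ is large.

Let $x\ge4$ be the smallest power of $2$ such that
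\begin{equation}\label{eq:choice}
\kappa\,\delta(x)\,N(x/2)^{-\alpha}\ge2k .
\end{equation}
Since $N(x/2)\le C/x$, such an $x$ exists and $\log x\le C\log k$. Since $N(2)\ge c$ and $k$ is large, $x\ge8$. By minimality, \eqref{eq:choice} fails for $x/2$, so $N(x/4)\ge c(\delta(x)/k)^{1/\alpha}$. Two applications of~\eqref{eq:double} give
\[
N(x)\ge c\,(\log x)^{-2/\alpha}\big(\delta(x)/k\big)^{1/\alpha}\ge c\,k^{-1/\alpha}(\log k)^{-B}.
\]
By Lemma~\ref{lem:slow}, with probability at least $N(x)/2$ we have $S(1-\delta)\ge x/2$. On this event, $\rho(t)\le N(x/2,t)\le N(x/2)$ for all $t\in[1-\delta,1]$. So throughout this interval the root has rate at least $\kappa N(x/2)^{-\alpha}$. By~\eqref{eq:choice}, its number of new children conditionally dominates a Poisson variable with mean $2k$. Such a variable is at least $k$ with probability at least $1/2$. Hence $\nu(D\ge k)\ge N(x)/4$, which proves the theorem.
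\end{proof}

\section{Steady ranking schemes}

The exponent is universal, but the leading constant is not. We now determine its extreme values for a natural class of schemes. Call a ranking scheme \emph{steady} if for every $\eps>0$, with probability tending to $1$,
\begin{equation}\label{eq:steady}
\frac{r(v,t')}{t'}\le\frac{r(v,t)}t+\eps\qquad\mbox{for all }\eps n\le t\le t'\le n\mbox{ and all }v\in G_t .
\end{equation}
Ranking by age is steady. So is ranking by independent uniform labels, by the Glivenko--Cantelli theorem. The schemes of Theorem~\ref{thm:conv} are steady as well. For these, $r(v_i,t)/t$ is within a uniform $o(1)$ of a fixed nonincreasing function of the pair $(S(v_i,t),-i/t)$, and this pair increases lexicographically with $t$.

\begin{theorem}\label{thm:steady}
Consider any steady ranking scheme.
\begin{enumerate}
\item For each fixed $k\ge1$, with probability tending to $1$,
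\[
cnk^{-1/\alpha}\le Z_{\ge k}(n)\le Cnk^{-1/\alpha}.
\]
\item Suppose that $Z_{\ge k}(n)/n\to z_k$ in probability for each $k$, where the constants $z_k$ satisfy $z_k\sim A(\kappa/k)^{1/\alpha}$ as $k\to\infty$. Then
\[
\Gamma(1+1/\alpha)\le A\le\alpha^{-1/\alpha}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Fix $q\le1/2$ and let $m=\lfloor qn\rfloor$. By~\eqref{eq:steady} with $\eps=q$, every vertex counted by $W(m,n)$ has rank at most $3qn$ at time $n$. So $W(m,n)\le3qn$. Apply Lemma~\ref{lem:turn} with $q=ck^{-1/\alpha}$, together with Theorem~\ref{thm:upper}.

(ii) Let $Y_k=\sum_{j>k}Z_{\ge j}(n)$. By Theorem~\ref{thm:upper} and the bound $Y_k\le dn$, the ratio $Y_k/n$ converges in probability and in mean to
\begin{equation}\label{eq:y}
y_k=\sum_{j>k}z_j\sim\frac\alpha{1-\alpha}\,kz_k.
\end{equation}
Apply~\eqref{eq:sets} to the set of vertices of in-degree at least $k$, and let $n\to\infty$. This gives
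\[
kz_k+y_k\le\frac d\alpha z_k^{1-\alpha}+Cz_k^{1-2\alpha/3}.
\]
Letting $k\to\infty$, we obtain $A^\alpha\le1/\alpha$.

For the other inequality, note that $Y_k$ counts the edges whose end receives at least $k$ further edges. Consider an edge of $v_{t+1}$, where $t=sn\ge\eps n$, that ends at a vertex of rank $qt$. Until that vertex violates~\eqref{eq:steady}, its link probability at a later time $t'$ is at least $(1-\alpha)(q+\eps)^{-\alpha}/t'$. So, outside an event of probability $o(1)$, its number of further edges is bounded below by a sum of independent indicators. This sum is asymptotically Poisson with mean $\kappa(q+\eps)^{-\alpha}\log(1/s)$. The rank of the end of the edge has a known distribution, given by~\eqref{eq:link}. Summing over the edges, and letting first $n\to\infty$ and then $\eps\to0$, we get
\[
y_k\ge\kappa\int_0^1\!\!\int_0^1q^{-\alpha}\,\Prob\Big(\mathrm{Po}\big(\kappa q^{-\alpha}\log(1/s)\big)\ge k\Big)\,dq\,ds .
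\]
Substitute $q=w(\kappa/k)^{1/\alpha}$. As $k\to\infty$, the probability tends to $1$ whenever $w^\alpha<\log(1/s)$. By Fatou's lemma,
\[
\liminf_{k\to\infty}\frac{y_k}{k(\kappa/k)^{1/\alpha}}\ge\frac1{1-\alpha}\int_0^1\big(\log(1/s)\big)^{1/\alpha-1}\,ds=\frac{\Gamma(1/\alpha)}{1-\alpha}.
\]
Comparing with~\eqref{eq:y} gives $A\ge\Gamma(1/\alpha)/\alpha=\Gamma(1+1/\alpha)$.
\end{proof}

Both bounds in (ii) are attained, by the two schemes for which these constants were computed in~\cite{JP}. Let $b$ and $q$ be independent and uniform on $(0,1)$. Under ranking by age, the in-degree of a uniform vertex converges to a Poisson variable with random mean $(\kappa/\alpha)(b^{-\alpha}-1)$, which gives $A=\alpha^{-1/\alpha}$. Under random labeling the mean is $\kappa q^{-\alpha}\log(1/b)$, which gives $A=\Gamma(1+1/\alpha)$.

\end{document}
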